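# Asymptotic optimality of the Westfall–Young procedure without block structure, in the full range log m = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Westfall–Young permutation method is known to attain the oracle threshold when the tests split into many small independent blocks and alternatives are sparse. We remove the block structure. Consider $m$ $t$-tests on $n$ observations with Gaussian dependence, or a log-concave generalization of it, and an arbitrary correlation matrix. We show that the permutation distribution recovers the family-wise error rate up to an error of order $\sqrt{\log(mn)/n}$, and that this order is sharp. The method is therefore asymptotically optimal whenever $\log m=o(n)$. The same range holds for Wilcoxon and Spearman tests under every Gaussian copula whose eigenvalues are bounded away from zero. When $\log m$ is of order $n$, no valid data-dependent threshold attains the oracle for Student's test or for these rank tests.

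## 1. Introduction

Suppose that $m$ hypotheses are tested on $n$ observations, with the family-wise error rate (FWER) held at level $\alpha$. An oracle that knew the joint law of the null $p$-values would use the largest valid rejection threshold, $c_{m,n}(\alpha)$. The method of Westfall and Young [15] replaces it by a threshold $\hat c_{m,n}(\alpha)$ computed from permutations. Meinshausen, Maathuis and Bühlmann [13] proved that asymptotically nothing is lost:
$$P\{\hat c_{m,n}(\alpha)\ge c_{m,n}(\alpha-\delta)\}\to1\qquad\text{for all }0<\delta<\alpha<1. \tag{1}$$
Their theorem requires the null $p$-values to form $B$ independent blocks of size $o(\sqrt B)$. This rules out any factor common to all variables. It also rules out the Toeplitz model, in which their simulations suggest that (1) still holds.

In this paper we prove (1) without blocks and without any decay of correlations. The dependence is generated by a latent vector that is Gaussian or, more generally, has a well-conditioned log-concave density. For $t$-tests the correlation matrix is unrestricted and may be singular. For rank tests the marginals are arbitrary continuous distributions, and each variable must carry some noise of its own. Apart from sparsity of the alternatives, the only growth condition is $\log m=o(n)$, and we show that it cannot be relaxed.

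The difficulty is that (1) concerns levels rather than critical values. The largest of $m$ standardized statistics can fluctuate on a scale as small as $(\log m)^{-1/2}$. An error of $\sqrt{\log m/n}$ in the critical value could then be an error of $\log m/\sqrt n$ in the level. We show that in our models this loss never occurs. A latent direction that influences many tests also spreads out the distribution of their maximum, and the two effects cancel.

### 1.1. Related work

The closest result is [13, Theorem 1]. It covers a wider class of marginal tests than we do, and allows $n$ to be fixed.

Resampling under unrestricted correlation has mostly been studied through the Gaussian approximation of maxima, beginning with Chernozhukov, Chetverikov and Kato [7]. The bootstrap bounds in [8] need $\log^5(mn)=o(n)$, or $\log^3(mn)=o(n)$ for sign changes of symmetric data. For bounded summands, the worst-case error of Gaussian approximation is now known to be $(\log^3m/n)^{1/2}$ up to a logarithmic factor [2, 9]. Moreover, perturbing a correlation matrix by $\Delta$ can change the tail of a Gaussian maximum by a relative amount of order $\Delta\log m$ [16]. These tools do not reach our range, and we use no limit law. Arlot, Blanchard and Roquain [1] applied Gaussian concentration to resampled thresholds, with error terms on the scale of the statistic.

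Our key lemma combines three known devices:

- the $L^2$ duality method for log-concave measures, as in [10];
- Ball's averaging over random directions to bound Gaussian surface area [4];
- a decomposition into monotone pieces, similar to that of Kane [11].

Lemma 3 adapts an argument of Nazarov [14].

## 2. The oracle and Westfall–Young thresholds

### 2.1. Preliminaries and notation

The data $W$ consist of a deterministic nonconstant response $y\in\mathbb R^n$, $n\ge3$, and random rows $X_1,\dots,X_m\in\mathbb R^n$. Hypothesis $H_j$ states that the law of variable $j$ does not depend on the response. Let $I\neq\emptyset$ index the true hypotheses and $I'$ the false ones. Let $H$ be the centering matrix, and put
$$e_0=Hy/\|Hy\|,\qquad \ell=\sqrt{\log(mn)},\qquad \varepsilon=\ell/\sqrt n .$$
We consider three two-sided tests, with $p$-values $p_j=p(e_0,X_j)$.

- *Student's test* refers $|\langle e_0,x\rangle|/\|Hx\|$ to its null law for normal data. This is the pooled two-sample $t$-test when $y$ is binary, and Pearson's correlation test in general.
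- The *permutation $t$-test* refers the same statistic to its permutation law.
- The *rank test* refers $|T(e_0,x)|$ to its exact null law, where $T(e,x)=\langle e,R(x)\rangle/n$ and $R(x)$ is the vector of ranks. This is Wilcoxon's test when $y$ is binary, and Spearman's test when $y$ is a vector of ranks.

Let $S_n$ consist of zero and the support of a null $p$-value, with $S_n=[0,1]$ for Student's test. Write $P^*$ for probability under a uniformly random permutation of $y$, with the rows held fixed. The last two tests satisfy $P^*(p_j\le s)\le s$ for all $j$ and $s$. In the models below, equality holds almost surely for $j\in I$ and $s\in S_n$.

### 2.2. The two thresholds

The FWER of a fixed threshold $s$ and its permutation counterpart are
$$\pi(s)=P\Big(\min_{j\in I}p_j\le s\Big),\qquad U(s)=P^*\Big(\min_{j\in I}p_j\le s\Big).$$
The null observations will be exchangeable, so that $EU(s)=\pi(s)$. Following [13], define
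$$c_{m,n}(\alpha)=\max\{s\in S_n:\pi(s)\le\alpha\},\qquad
\hat c_{m,n}(\alpha)=\max\Big\{s\in S_n:P^*\Big(\min_{1\le j\le m}p_j\le s\Big)\le\alpha\Big\}.$$
For Student's test the second maximum is read as a supremum, and rejection requires $p_j<\hat c_{m,n}(\alpha)$. The Westfall–Young procedure controls the FWER at level $\alpha$ in all our models [15].

## 3. Asymptotic optimality

### 3.1. Assumptions

Fix $K\ge1$. Call a density $\exp(-V)$ on a Euclidean space *regular* if $V$ is smooth and the eigenvalues of $\nabla^2V$ lie in $[1/K,K]$ everywhere.

**(D)** Design: $\|e_0\|_\infty\le K/\sqrt n$.

**(L)** Latent structure: $Z_j=\Gamma v_j$ for $j\in I$, where the $v_j\in\mathbb R^d$ are arbitrary unit vectors. The $n\times d$ matrix $\Gamma$ has i.i.d. centered rows with a regular density. The dimension $d$ is unrestricted.

**(M)** Marginals for $t$-tests: for $j\in I$, $X_j=h_j(Z_j)$ coordinatewise. Here $h_j$ is continuously differentiable, and $1/K\le h_j'/\lambda_j\le K$ for some $\lambda_j>0$.

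**(M′)** Marginals for rank tests: for $j\in I$, $X_j=h_j(Z_j+\sigma\zeta_j)$ coordinatewise. Here $h_j$ is any strictly increasing function and $1/K\le\sigma\le K$. The $\zeta_j$ are standard normal vectors, independent of each other and of $\Gamma$.

**(S)** Sparsity: $a_{m,n}:=E\,P^*\{\min_{j\in I'}p_j\le c_{m,n}(\alpha)\}\to0$.

Nothing else is assumed about the rows in $I'$. For the permutation $t$-test and the rank test, $a_{m,n}\le|I'|\,c_{m,n}(\alpha)$. So (S) holds if the alternatives are few compared with the effective number of tests, $1/c_{m,n}(\alpha)$. The assumptions of [13, Theorem 1] imply (S), as shown in the proof of Lemma 1 there.

### 3.2. Examples

Assumption (D) holds for two samples that each contain a fixed fraction of the observations. It also holds for Spearman's test without ties.

*Gaussian data.* Every correlation matrix is a Gram matrix of unit vectors. Hence (L) and (M) hold with $K=1$ for every Gaussian law with positive variances, and (S) is void under the complete null hypothesis.

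*Factor models.* Assumption (L) covers arbitrary normalized linear combinations of any number of independent centered sources with regular densities. The sources may be skewed.

*Gaussian copulas.* Let the null variables have continuous marginals and a Gaussian copula with correlation matrix $\Sigma$. Suppose that the eigenvalues of $\Sigma$ are at least some fixed $\lambda\in(0,1/2]$. Then (L) and (M′) hold, with $\sigma^2=\lambda/(1-\lambda)$ and Gram matrix $(\Sigma-\lambda\,\mathrm{Id})/(1-\lambda)$.

To check (S) in this last case, let $\bar\lambda$ be the largest eigenvalue of $\Sigma$. By [6, Theorem 1], jointly Gaussian standard vectors $G_j$ with joint covariance at most $\bar\lambda\,\mathrm{Id}$ satisfy
$$E\prod_jf_j(G_j)\le\prod_j\{Ef_j(G_j)^{\bar\lambda}\}^{1/\bar\lambda}\qquad\text{for }f_j\ge0.$$
Taking the $f_j$ to be indicators of acceptance gives $c_{m,n}(\alpha)\le\bar\lambda\log\{1/(1-\alpha)\}/|I|$. Thus (S) holds if $\bar\lambda|I'|=o(|I|)$. In particular, the Toeplitz model $\Sigma_{jk}=\rho^{|j-k|}$ with Wilcoxon tests, simulated in [13], satisfies our assumptions whenever $|I'|=o(m)$.

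### 3.3. Main results

Throughout, $C,c_1,c_2,\dots$ are positive constants that depend only on $K$. The value of $C$ may change from line to line.

**Theorem 1.** *Assume (D), (L) and (M), and use Student's test or the permutation $t$-test. Then, for all $m$, $n$ and $s\in S_n$,*
$$E|U(s)-\pi(s)|\le C\sqrt{\frac{\log(mn)}n}. \tag{2}$$
*Consequently, for $0<\delta<\alpha<1$,*
$$P\{\hat c_{m,n}(\alpha)<c_{m,n}(\alpha-\delta)\}\le\frac{C\varepsilon+a_{m,n}}{\delta}. \tag{3}$$
*In particular, (1) holds under (S) whenever $n\to\infty$ and $\log m=o(n)$.*

**Theorem 2.** *Assume (D), (L) and (M′), and use the rank test. Then, for all $m$, $n$ and $s\in S_n$,*
$$E|U(s)-\pi(s)|\le C\sqrt\varepsilon+\sqrt s. \tag{4}$$
*If $|I|\to\infty$ and $\log m=o(n)$, then $c_{m,n}(\alpha)\to0$, and (1) holds under (S).*

On the event in (1), the Westfall–Young procedure makes every rejection that the oracle makes at level $\alpha-\delta$. Since (3) is a finite-sample bound, $\delta$ may also tend to zero.

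**Remark.** Lemma 6 below also sharpens the block condition of [13] for arbitrary tests. Suppose that the rows form $B$ independent blocks of size at most $m_B$, and that each $p$-value uses only its own row and $y$. Keep assumptions (A2) and (B1)–(B3) of [13]. At $s=c_{m,n}(\alpha-\delta)$, Lemma 6 gives $\operatorname{Var}U(s)=O(m_Bs)$, and $s=O(1/B)$ by [13, Lemma 3]. The argument for (3) then yields (1) with $m_B=o(B)$ in place of $m_B=o(\sqrt B)$.

### 3.4. Sharpness of the range and the rate

Let $P_\theta$ be the equicorrelated null model $X_j=\theta Z+\zeta_j$, $j=1,\dots,m$, where $Z,\zeta_1,\dots,\zeta_m$ are independent standard normal vectors. For $\theta$ in a fixed interval $[1,\theta_1]$, this model falls under both theorems above.

**Theorem 3.** *Assume (D). There are constants $\theta_1>1$ and $\kappa>0$, depending only on $K$, such that the following hold as $n\to\infty$ with $n\le m\le\exp(\kappa n)$.*

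*(i) Use Student's test or the rank test, and suppose that $\liminf n^{-1}\log m>0$. Fix $0<\delta<\alpha<1$. Let $\tilde c(W)$ be any threshold that controls the FWER at level $\alpha$ under every $P_\theta$, $1\le\theta\le\theta_1$. Then*
$$\limsup_{n\to\infty}\ \inf_{1\le\theta\le\theta_1}P_\theta\{\tilde c(W)\ge c_{m,n}(\alpha-\delta)\}<1 .$$

*(ii) For Student's test and all large $n$,*
$$\sup_{1\le\theta\le\theta_1}\ \sup_{s}\ E_\theta|U(s)-\pi(s)|\ge c_1\varepsilon .$$

Part (i) applies to $\hat c_{m,n}(\alpha)$. So the condition $\log m=o(n)$ is sharp in both theorems, and the Westfall–Young threshold attains the oracle for as long as any valid threshold can. Part (ii) shows that the order in (2) is sharp.

## 4. Discussion

For the standard tests considered here, block independence can be replaced by a condition on the type of dependence that leaves its strength and range free. For Student's test on Gaussian data, the resulting range and rate are optimal over all correlation matrices.

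Two questions remain open. First, we have not removed the individual noise in (M′), so rank tests with nearly singular correlation are not covered. Second, we do not claim that the rate in (4) is optimal, and our lower bounds are not proved for the permutation $t$-test.

## 5. Proofs

Section 5.1 collects notation and standard facts. Theorems 1–3 are proved in Sections 5.2–5.4, with the supporting lemmas following each main argument.

### 5.1. Additional notation

Unmarked norms are Euclidean, also for matrices. The left sides of (2) and (4) are at most one, so we may assume that $\varepsilon$ is smaller than any given constant depending on $K$.

Let $e$ be a uniformly random permutation of $e_0$, independent of the data. The symbols $P_e$ and $E_e$ refer to $e$ alone, while $P$ and $E$ refer to all randomness.

We use three facts about a regular density $\exp(-V)$.

**(F1)** $\operatorname{Var}f\le KE\|\nabla f\|^2$. If $f$ is 1-Lipschitz, then $P(f>Ef+x)\le\exp\{-x^2/(2K)\}$ for $x>0$. See [3].

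**(F2)** For every vector $u$, integration by parts gives $E\partial_uV=0$ and $E(\partial_uV)^2=E\partial_u^2V\le K\|u\|^2$. Hence every Lipschitz $f$ with values in $[0,1]$ satisfies $E\partial_uf=E(f\partial_uV)\le\sqrt K\|u\|$.

**(F3)** For smooth compactly supported $\phi$, let $\mathcal L\phi=\langle\nabla V,\nabla\phi\rangle-\operatorname{tr}\nabla^2\phi$. Then $E(f\mathcal L\phi)=E\langle\nabla f,\nabla\phi\rangle$ for Lipschitz $f$, and Bochner's formula gives
$$E(\mathcal L\phi)^2\ge E\|\nabla^2\phi\|^2+K^{-1}E\|\nabla\phi\|^2 .$$
The functions $\mathcal L\phi$ are dense among the mean-zero functions in $L^2$. See [3, 10].

The matrix $\Gamma$ has a regular density. Decompose it as
$$\Gamma=\Gamma^\perp+e\xi^\top,\qquad \xi=\Gamma^\top e .$$
Given $(e,\Gamma^\perp)$, the vector $\xi$ also has a regular density, because $\xi\mapsto e\xi^\top$ is an isometry.

**Lemma 1.** *For $x\in\mathbb R^n\setminus\{0\}$ and $t>0$,*
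$$E_e\langle e,x\rangle^2\le\frac{\|x\|^2}{n-1},\qquad P_e(|\langle e,x\rangle|\ge t\|x\|)\le2\exp\Big(-\frac{nt^2}{8K^2}\Big).$$
*For $t=6K\varepsilon$, the last bound is at most $2(mn)^{-4}$.*

*Proof.* The first claim follows from $E_e\,ee^\top=H/(n-1)$. For the second, order the coordinates so that $|x_1|\ge\dots\ge|x_n|$, and reveal $e_1,e_2,\dots$ in turn. Given the past, the $i$th martingale increment of $\langle e,x\rangle$, for $i<n$, is affine in $e_i$ with slope $x_i-(n-i)^{-1}\sum_{i'>i}x_{i'}$. It therefore ranges over an interval of length at most $4K|x_i|/\sqrt n$. The last increment is zero. Now apply the Azuma–Hoeffding inequality. ∎

### 5.2. Proof of Theorem 1

We approximate $U(s)$ by a Lipschitz function of $\Gamma$ using Lemmas 3 and 4. We then bound the variance of that function by Lemma 2.

Both tests are scale invariant, so take $\lambda_j=1$. Let $Q$ be the $C\varepsilon$-Lipschitz function of Lemma 4. For $k=(j,\pm)$ in $\mathcal K=I\times\{+,-\}$, put
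$$v_k=\pm v_j,\qquad L_k=\pm\langle e,X_j\rangle-Q(X_j),\qquad D_k=\operatorname{diag}h_j'(Z_j).$$
Almost everywhere, the gradient of $L_k$ with respect to $\Gamma$ is $b_kv_k^\top$, where
$$b_k=D_ke+r_k,\qquad r_k=\mp D_k\nabla Q(X_j).$$
Thus $\|r_k\|\le C\varepsilon$, and $\langle b_k,e\rangle\ge1/(2K)$ because $\varepsilon$ is small.

Choose a smooth nondecreasing $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[2/\sqrt n,\infty)$, with $\psi'\le\sqrt n$. For $A\subseteq\mathcal K$, let $M_A=\max_{k\in A}L_k$ and $F_A=\psi(M_A)$, with $F_\emptyset=0$. Let $J_A$ be the first maximizer in a fixed ordering of $\mathcal K$. Almost everywhere $\nabla M_A=\nabla L_{J_A}$, so (5) below holds with
$$w_{A,k}=\psi'(M_A)\,1\{J_A=k\}.$$
If $J_{\mathcal K}=k\in A$, then $J_A=k$ and $M_A=M_{\mathcal K}$. Hence $w_{A,k}\ge w_{\mathcal K,k}$. All conditions of Lemma 2 are met, and $\tilde U=E_eF_{\mathcal K}$ has standard deviation at most $C\varepsilon$.

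By Lemma 4 and a union bound,
$$E|U(s)-\tilde U|\le n^{-1}+P(0<M_{\mathcal K}\le2/\sqrt n).$$
Given $(e,\Gamma^\perp)$, each $L_k$ is a function of $\langle\xi,v_k\rangle$ alone and increases with slope at least $1/(2K)$. Let $\tau_k$ be its zero. The last event then implies
$$0<\max_k(\langle\xi,v_k\rangle-\tau_k)\le4K/\sqrt n,$$
which has probability at most $C\varepsilon$ by Lemma 3. Since
$$E|U(s)-\pi(s)|\le2E|U(s)-\tilde U|+(\operatorname{Var}\tilde U)^{1/2},$$
this proves (2).

Finally, take $s=c_{m,n}(\alpha-\delta)$. If $\hat c_{m,n}(\alpha)<s$, then
$$U(s)+P^*\Big(\min_{j\in I'}p_j\le s\Big)>\alpha\ge\pi(s)+\delta .$$
Markov's inequality gives (3). ∎

**Lemma 2.** *Let $v_k$, $k\in\mathcal K$, be at most $2m$ unit vectors. For each $A\subseteq\mathcal K$, let $F_A(e,\Gamma)\in[0,1]$ be Lipschitz in $\Gamma$, with*
$$\nabla F_A=\sum_{k\in A}w_{A,k}\,b_kv_k^\top,\qquad b_k=D_ke+r_k, \tag{5}$$
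*almost everywhere. Write $w_k=w_{\mathcal K,k}$, and suppose that:*

*(a) $w_{A,k}\ge w_k\ge0$ for $k\in A$, and $\sum_{k\in A}w_{A,k}\le\sqrt n$;*

*(b) the matrices $D_k$ depend on $\Gamma$ only, $\|D_k\|_{\rm op}\le K_1$, and $\|r_k\|\le\eta\le1$;*

*(c) the event $\mathcal E=\{\langle b_k,e\rangle\ge1/K_1\text{ for all }k\}$ has probability at least $1-n^{-2}$.*

*Then $E_eF_{\mathcal K}$ has standard deviation at most $C(\varepsilon+\eta)$, where $C$ depends only on $K$ and $K_1$.*

*Proof.* Let $\phi(\Gamma)$ be smooth and compactly supported, with $E(\mathcal L\phi)^2\le1$. Let $\Theta=\nabla\phi$, an $n\times d$ matrix that does not depend on $e$. By (F3), $E\|\Theta\|^2\le K$ and $E\|\nabla^2\phi\|^2\le1$. By the density statement in (F3), it suffices to show that
$$E(F_{\mathcal K}\,\mathcal L\phi)=E\sum_kw_k\langle b_k,\Theta v_k\rangle\le C(\varepsilon+\eta). \tag{6}$$

*Step 1: cancellation over permutations.* Condition on $\Gamma$ and apply Lemma 1 to the vectors $D_k^\top\Theta v_k$. On an event $\mathcal E'$ of probability at least $1-n^{-2}$,
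$$|\langle b_k,\Theta v_k\rangle|\le C(\varepsilon+\eta)\|\Theta v_k\|\qquad\text{for all }k.$$
The sum in (6) is always at most $C\sqrt n\|\Theta\|$. By Cauchy–Schwarz, the complement of $\mathcal E\cap\mathcal E'$ therefore contributes at most $C/\sqrt n\le C\varepsilon$. It remains to prove that
$$E\Big(1_{\mathcal E}\sum_kw_k\|\Theta v_k\|\Big)\le C. \tag{7}$$

*Step 2: removing the dependence of $\Theta$ on $\xi$.* Let $\bar\Theta=E(\Theta\mid e,\Gamma^\perp)$. Apply (F1) to the conditional law of $\xi$, and then Lemma 1 conditionally on $\Gamma$:
$$E\|\Theta-\bar\Theta\|^2\le K\sum_{l=1}^dE\Big\|\sum_{i=1}^ne_i\frac{\partial\Theta}{\partial\Gamma_{il}}\Big\|^2\le\frac K{n-1}E\|\nabla^2\phi\|^2\le\frac K{n-1}.$$
Since $\sum_kw_k\le\sqrt n$, replacing $\Theta$ by $\bar\Theta$ changes the left side of (7) by at most $C$.

*Step 3: integration along a random direction.* Let $\chi$ be an independent standard normal vector in $\mathbb R^n$, and put
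$$u=\bar\Theta^\top\chi,\qquad A=\{k:\langle u,v_k\rangle>0\}.$$
Then $E\|u\|^2=E\|\bar\Theta\|^2\le K$. Given $(e,\Gamma^\perp,\chi)$, both $u$ and $A$ are fixed. Regarded as a function of $\xi$, $F_A$ has directional derivative
$$\partial_uF_A=\sum_{k\in A}w_{A,k}\langle b_k,e\rangle\langle u,v_k\rangle\ \ge\ \frac{1_{\mathcal E}}{K_1}\sum_{k\in\mathcal K}w_k\langle u,v_k\rangle_+-C\sqrt n\,\|u\|\,1_{\mathcal E^c},$$
where we used (a) and (b). By (F2), the conditional mean of the left side is at most $\sqrt K\|u\|$. Taking expectations and using (c) with Cauchy–Schwarz, we obtain
$$E\Big(1_{\mathcal E}\sum_kw_k\langle u,v_k\rangle_+\Big)\le C.$$
Neither $\mathcal E$ nor $w_k$ involves $\chi$, and the mean of $\langle u,v_k\rangle_+$ over $\chi$ is $\|\bar\Theta v_k\|/\sqrt{2\pi}$. Together with Step 2, this proves (7). ∎

**Lemma 3.** *Let $\xi$ have a regular density. Let $M(\xi)=\max_k(\langle\xi,v_k\rangle-\tau_k)$, for at most $2m$ unit vectors $v_k$ and real numbers $\tau_k$. Then $P(0<M\le h)\le Ch\ell+n^{-1}$ for every $h>0$.*

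*Proof.* Write the density as $\exp(-V)$. Each $\partial_{v_k}V$ is $K$-Lipschitz and has mean zero. By (F1), the set $O=\{\max_k\partial_{v_k}V\le2K^{3/2}\ell\}$ has probability at least $1-n^{-1}$.

Let $O_k$ be the part of $O$ on which $0<M\le h$ and $k$ is the first maximizer. If $x\in O_k$ and $t\ge0$, then $M(x+tv_k)=M(x)+t$, and $k$ is still the first maximizer. Hence the sets $O_k+ihv_k$ are pairwise disjoint, over all $k$ and all integers $0\le i\le1/(h\ell)$.

For $x\in O_k$ and $0\le t\le1/\ell$, Taylor's formula gives $V(x+tv_k)\le V(x)+C$. So each translate of $O_k$ has probability at least $P(O_k)/C$. There are at least $1/(h\ell)$ values of $i$, whence $\sum_kP(O_k)\le Ch\ell$. ∎

**Lemma 4.** *For either $t$-test and every $s\in S_n$, there is a $C\varepsilon$-Lipschitz function $Q$ on $\mathbb R^n$, not depending on $e$, with the following property. For each $j\in I$, the events $\{p(e,X_j)\le s\}$ and $\{|\langle e,X_j\rangle|>Q(X_j)\}$ differ with probability at most $\gamma=1/(mn)$.*

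*Proof.* Student's test rejects when $|\langle e,x\rangle|\ge\tau\|Hx\|$, for some $\tau\in[0,1]$. Take $Q(x)=\min(\tau,6K\varepsilon)\|Hx\|$. If $\tau\le6K\varepsilon$, the two events agree almost surely. Otherwise, the first is almost surely contained in the second, which has probability at most $\gamma$ by Lemma 1.

Now consider the permutation $t$-test. If $s+\gamma\ge1$, take $Q=0$. Otherwise, for $0\le u<1$, let $Q_u(x)$ be the $(\lfloor u\,n!\rfloor+1)$th largest of the $n!$ numbers $|\langle ge_0,x\rangle|$, where $g$ ranges over all permutations. Then $p(e,x)\le u$ if and only if $|\langle e,x\rangle|>Q_u(x)$. Put
$$Q=\gamma^{-1}\int_s^{s+\gamma}Q_u\,du .$$
The event $\{|\langle e,X_j\rangle|>Q(X_j)\}$ lies between $\{p\le s\}$ and $\{p\le s+\gamma\}$. These have probabilities $s$ and at most $s+\gamma$, as required.

The function $Q$ is continuous and piecewise linear. Off finitely many hyperplanes,
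$$Q(x)=\frac1{\gamma\,n!}\sum_g\omega_g|\langle ge_0,x\rangle|,$$
with locally constant weights $\omega_g\in[0,1]$ that sum to $\gamma\,n!$. For a unit vector $z$ we have $|\langle ge_0,z\rangle|\le1$, so Lemma 1 gives
$$|\langle\nabla Q,z\rangle|\le6K\varepsilon+\gamma^{-1}P_e(|\langle e,z\rangle|>6K\varepsilon)\le C\varepsilon. \qquad ∎$$

### 5.3. Proof of Theorem 2

Ranks are unchanged by the $h_j$, so take $X_j=Z_j+\sigma\zeta_j$. The cases $s\in\{0,1\}$ are trivial. Otherwise $\{p_j\le s\}=\{|T(e,X_j)|\ge t\}$ for a constant $t>0$, and Lemma 1 gives
$$t^2\le8K^2\log(2/s). \tag{8}$$

Given $\Gamma$, the null rows are independent. Lemma 6 therefore yields
$$E|U(s)-E\{U(s)\mid\Gamma\}|\le\sqrt s. \tag{9}$$

To treat $E\{U(s)\mid\Gamma\}$, we smooth each test with the logistic function $\psi(x)=1/\{1+\exp(-\beta x)\}$, where $\beta=\sqrt{\varepsilon n}=\ell/\sqrt\varepsilon$. Fix $e$ and $z\in\mathbb R^n$, and write $T=T(e,z+\sigma\zeta)$ for a standard normal vector $\zeta$. Define
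$$q(t,z)=P_\zeta(T\ge t),\qquad\tilde q(t,z)=E_\zeta\psi(T-t),\qquad w(t,z)=E_\zeta\psi'(T-t).$$
Let $q_j=q(t,Z_j)+q(t,-Z_j)$, and define $\tilde q_j$ in the same way. Since $T(e,\cdot)$ is odd and $\psi(x)+\psi(-x)=1$, both numbers lie in $[0,1]$. Moreover,
$$E\{U(s)\mid\Gamma\}=E_e\Big\{1-\prod_{j\in I}(1-q_j)\Big\}.$$
Let $\tilde U$ be the same expression with $\tilde q_j$ in place of $q_j$.

Call $z$ *typical* if $\|z\|^2\le4Kn$. By (F1), $E\|Z_j\|\le\sqrt{Kn}$, and all $Z_j$ are typical outside an event of probability at most $m\exp(-n/2)\le n^{-2}$.

Suppose that all $Z_j$ are typical. Let $(x_j)$ be any point on the segment from $(\tilde q_j)$ to $(q_j)$. Since $\varepsilon$ is small, Lemma 5(ii) implies
$$|q_j-\tilde q_j|\le C\sqrt\varepsilon\,\{x_j+(mn)^{-2}\}.$$
We also have
$$\sum_jx_j\prod_{j'\ne j}(1-x_{j'})\le1\qquad\text{whenever all }x_j\in[0,1], \tag{10}$$
because the left side is the probability of exactly one success in independent trials. Differentiating $\prod_j(1-x_j)$ along the segment shows that the two products differ by at most $C\sqrt\varepsilon$. Hence
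$$E|E\{U(s)\mid\Gamma\}-\tilde U|\le C\sqrt\varepsilon. \tag{11}$$

Next take $\mathcal K$ and $v_k$ as in Section 5.2, and put
$$\tilde q_j^A=\sum_{k=(j,\pm)\in A}\tilde q(t,\Gamma v_k),\qquad F_A=1-\prod_{j\in I}(1-\tilde q_j^A).$$
By Lemma 5(i), formula (5) holds with $D_k=D(\Gamma v_k)$, $\eta=C\sqrt\varepsilon$ and
$$w_{A,k}=w(t,\Gamma v_k)\prod_{j'\ne j}(1-\tilde q_{j'}^A),\qquad k=(j,\pm).$$
These weights can only decrease when $A$ is enlarged. Their sum is at most $\beta\le\sqrt n$, by (10) and $\psi'\le\beta\psi$. This is condition (a) of Lemma 2. Conditions (b) and (c) follow from Lemma 5(i). So $\tilde U=E_eF_{\mathcal K}$ has standard deviation at most $C\sqrt\varepsilon$. Together with (9) and (11), this proves (4).

Finally, let $|I|\to\infty$ and $\log m=o(n)$. Suppose that $s=c_{m,n}(\alpha)$ stays above a positive constant along a subsequence. Then $t$ is bounded, by (8). By Lemma 5(iii), there is $q_0>0$ such that eventually $q_j\ge q_0$ whenever $Z_j$ is typical. This gives
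$$1-\alpha\le1-\pi(s)\le n^{-2}+(1-q_0)^{|I|}\to0,$$
a contradiction. Hence $c_{m,n}(\alpha)\to0$, and (1) follows from (4) by the Markov argument used for (3). ∎

**Lemma 5.** *The following hold for every $t\ge0$ and every value of $e$.*

*(i) For all $z$, $\nabla_z\tilde q=w\,\{D(z)e+r\}$, where $D(z)$ does not depend on $e$, $\|D(z)\|_{\rm op}\le C$ and $\|r\|\le C\sqrt\varepsilon$. If $z$ is typical, then $\langle D(z)e+r,e\rangle\ge c_2$.*

*(ii) If $z$ is typical, then $|q-\tilde q|\le C\sqrt\varepsilon\,\{\tilde q+(mn)^{-2}\}$.*

*(iii) If $z$ is typical, then $q(t,z)+q(t,-z)\ge\exp\{-C(1+t^2)\}-(mn)^{-2}$.*

*Proof.* (i) Put $x=z+\sigma\zeta$. The density of $x_i-x_{i'}$ at zero is
$$\varphi_{ii'}=(4\pi\sigma^2)^{-1/2}\exp\{-(z_i-z_{i'})^2/(4\sigma^2)\}\le C.$$
When $x_i$ passes $x_{i'}$ from below, $T$ jumps by $(e_i-e_{i'})/n$. Therefore
$$\frac{\partial\tilde q}{\partial z_i}=\frac1n\sum_{i'\ne i}(e_i-e_{i'})\,\varphi_{ii'}\,E_\zeta\{\psi'(T^*-t)\mid x_i=x_{i'}\},$$
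where $T^*$ lies between the values of $T$ before and after the jump.

The conditioning does not affect the law of the other $n-2$ coordinates. Changing two coordinates changes $T$ by at most $4K/\sqrt n$, and $\log\psi'$ is $\beta$-Lipschitz. So the conditional expectation lies between $w\exp(-4K\sqrt\varepsilon)$ and $w\exp(4K\sqrt\varepsilon)$. This gives the stated form and bounds, with
$$\{D(z)e\}_i=\frac1n\sum_{i'\neq i}\varphi_{ii'}(e_i-e_{i'}),\qquad|r_i|\le C\sqrt{\varepsilon/n}.$$

For typical $z$, the set $N=\{i:|z_i|\le4K^{3/2}\}$ omits at most $n/(4K^2)$ indices. By (D), $\sum_Ne_i^2\ge3/4$ and $|\sum_Ne_i|\le\sqrt n/4$. Also $\varphi_{ii'}\ge c_3$ for $i,i'\in N$. Thus
$$\langle D(z)e,e\rangle=\frac1n\sum_{i<i'}\varphi_{ii'}(e_i-e_{i'})^2\ge\frac{c_3}n\Big\{|N|\sum_Ne_i^2-\Big(\sum_Ne_i\Big)^2\Big\}\ge\frac{c_3}2 .$$
The last claim of (i) follows because $\varepsilon$ is small.

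(ii) By (i) and Gaussian integration by parts,
$$c_2w\le\langle\nabla_z\tilde q,e\rangle=\sigma^{-1}E_\zeta\{\psi(T-t)\langle\zeta,e\rangle\}\le K\tilde q\sqrt{2\log(1/\tilde q)}. \tag{12}$$
For the last step, apply Jensen's inequality to $\exp(\lambda\langle\zeta,e\rangle)$ under the probability weight $\psi(T-t)/\tilde q\le1/\tilde q$, and optimize over $\lambda$.

Since $|\psi(x)-1\{x\ge0\}|\le2\psi'(x)/\beta$, we have $|q-\tilde q|\le2w/\beta$. By (12), $w\le C\ell\{\tilde q+(mn)^{-2}\}$. This proves (ii).

(iii) We have $\partial_t\tilde q=-w$, so (12) shows that $\sqrt{\log(1/\tilde q)}$ is $C$-Lipschitz in $t$. Also $\tilde q(0,z)+\tilde q(0,-z)=1$. Hence $\tilde q(t,z)+\tilde q(t,-z)\ge\exp\{-C(1+t^2)\}$. Now apply (ii), with $\varepsilon$ small enough that the factor $C\sqrt\varepsilon$ there is at most $1/2$. ∎

**Lemma 6.** *Let $E_1,\dots,E_B$ be independent random sets of permutations, with $P^*(E_b)\le a$ for all $b$. Then $Y=P^*(\bigcup_bE_b)$ satisfies $\operatorname{Var}Y\le a$.*

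*Proof.* Let $Y_b$ be the value of $Y$ when $E_b$ is omitted. Then $Y-Y_b$ is the proportion of permutations that belong to $E_b$ only. So $0\le Y-Y_b\le a$ and $\sum_b(Y-Y_b)\le1$. The Efron–Stein inequality [5] gives $\operatorname{Var}Y\le\sum_bE(Y-Y_b)^2\le a$. ∎

### 5.4. Proof of Theorem 3

Let $\Lambda(x)=\sqrt n\,Hx/\|Hx\|$ for Student's test, and $\Lambda(x)=R(x)/n$ for the rank test. Put
$$T_j=\langle e_0,\Lambda(X_j)\rangle,\qquad M=\max_j|T_j|,\qquad \bar X_j=X_j/\sqrt{1+\theta^2}.$$
Each $\bar X_j$ is a standard normal vector, and $\Lambda(\bar X_j)=\Lambda(X_j)$. Note that $\ell^2\le2\log m$ and $\varepsilon^2\le2\kappa$. We take $\kappa$ sufficiently small throughout.

*Step 1: $M$ has bounded spread.* For the rank test, changing one observation changes $M$ by at most $2K/\sqrt n$. So $\operatorname{Var}M\le C$ by the Efron–Stein inequality.

For Student's test, replace the denominator $\|H\bar X_j\|$ by $\max(\|H\bar X_j\|,\sqrt n/2)$. This turns $M$ into a 2-Lipschitz function $\tilde M$ of $(Z,\zeta_1,\dots,\zeta_m)$. By a chi-squared tail bound, $P_\theta(M\ne\tilde M)$ is exponentially small in $n$.

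In both cases, any two quantiles of $M$ at fixed levels differ by a bounded amount, uniformly in $\theta$.

*Step 2: $M$ is large at $\theta=1$.* Condition on $Z$, with $\|Z\|\le2\sqrt n$. The $T_j$ are then independent, and for $0<t\le\sqrt n/2$,
$$P_1(|T_j|\ge t\mid Z)\ge\exp\{-C(1+t^2)\}-(mn)^{-2}.$$
For the rank test this is Lemma 5(iii). For Student's test, $|T_j|\ge t$ holds if $|\langle e_0,X_j\rangle|\ge5t$ and the component of $X_j$ orthogonal to $e_0$ has norm at most $4\sqrt n$. These two events are conditionally independent, with probabilities at least $2\Phi(-5t)$ and $1/2$.

For $t=c_4\ell$ with $c_4$ small, the lower bound eventually exceeds $m^{-1/2}$. Hence $P_1(M\ge c_4\ell)\to1$.

*Step 3: $M$ is smaller at large $\theta$.* With probability tending to one, $\|HZ\|\ge\sqrt n/2$, and $Z$ and all $\zeta_j$ have norm at most $2\sqrt n$. Then $\|\bar X_j-Z\|\le4\sqrt n/\theta$. It follows that, with probability tending to one,
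$$\max_j\|\Lambda(X_j)-\Lambda(Z)\|\le C(\theta^{-1}+\varepsilon)\sqrt n .$$
For Student's test this is immediate. For ranks, the Dvoretzky–Kiefer–Wolfowitz inequality [12] shows that a standard normal vector $x$ satisfies $\|\Lambda(x)-\Phi(x)\|_\infty\le\varepsilon$ with probability at least $1-2(mn)^{-2}$. Apply this to $Z$ and all $\bar X_j$, and use that $\Phi$ is Lipschitz.

By exchangeability we may replace $e_0$ by $e$. Lemma 1 then gives
$$M\le O_P(1)+C(\theta^{-1}+\varepsilon)\ell .$$
We can therefore fix $\theta_1$ and $\kappa$ so that $P_{\theta_1}(M\le c_4\ell/2)\to1$.

*Step 4: two nearby models.* Let $t_\theta$ be a $(1-\alpha)$-quantile of $M$ under $P_\theta$. By Steps 2 and 3, $t_1-t_{\theta_1}\ge c_4\ell/2$ for large $n$. Fix $b\ge1$, and divide $[1,\theta_1]$ into $\lceil\sqrt n/b\rceil$ intervals of equal logarithmic length. One of them has endpoints $\theta<\theta'$ with
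$$t_\theta-t_{\theta'}\ge c_4b\varepsilon/4,\qquad\log(\theta'/\theta)\le b\log(\theta_1)/\sqrt n. \tag{13}$$

The likelihood ratio of the law of $\theta Z$ to that of $\theta'Z$ has second moment $\{1-(1-\theta^2/\theta'^2)^2\}^{-n/2}$. This is bounded by a constant $C_b$. In both models the data are obtained by adding the same independent noise. So Cauchy–Schwarz gives
$$P_\theta(\mathcal A)^2\le C_b\,P_{\theta'}(\mathcal A)\qquad\text{for every event }\mathcal A\text{ determined by the data}. \tag{14}$$

*Proof of (i).* Here $\varepsilon$ is bounded away from zero. By Step 1 and (13), we can choose $b$ so large that, for all large $n$, the midpoint $x=(t_\theta+t_{\theta'})/2$ satisfies
$$P_{\theta'}(M\ge x)\le\alpha-\delta,\qquad P_\theta(M\ge x)\ge(1+\alpha)/2 .$$
Let $s\in S_n$ be the $p$-value threshold corresponding to $x$. The first inequality says that $s\le c_{m,n}(\alpha-\delta)$ under $P_{\theta'}$.

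On the event $\{M\ge x,\ \tilde c\ge s\}$ there is almost surely a false rejection. Validity under $P_\theta$ therefore forces $P_\theta(\tilde c<s)\ge(1-\alpha)/2$. By (14),
$$P_{\theta'}\{\tilde c<c_{m,n}(\alpha-\delta)\}\ge\frac{(1-\alpha)^2}{4C_b},$$
which proves (i).

*Proof of (ii).* Take $\alpha=1/2$ and $b=1$, and let $s$ correspond to $t_{\theta'}$. Then $\pi_{\theta'}(s)=1/2$. Gaussian isoperimetry [5], applied to the 2-Lipschitz function $\tilde M$, gives
$$P_\theta(\tilde M\ge t_\theta-x)\ge\Phi\big(\Phi^{-1}\{P_\theta(\tilde M\ge t_\theta)\}+x/2\big),\qquad x\ge0 .$$
By Step 1 and (13), it follows that $\pi_\theta(s)\ge1/2+c_5\varepsilon$ for large $n$.

Let $\mathcal A=\{U(s)\ge1/2+c_5\varepsilon/2\}$. If $P_\theta(\mathcal A)\le1/2$, then $E_\theta|U(s)-\pi_\theta(s)|\ge c_5\varepsilon/4$. Otherwise (14) gives $P_{\theta'}(\mathcal A)\ge1/(4C_1)$, and so $E_{\theta'}|U(s)-\pi_{\theta'}(s)|\ge c_5\varepsilon/(8C_1)$. ∎
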